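\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A Short Proof of the Invariance of the Affine Index Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{virtual knot, affine index polynomial, Alexander numbering, flat biquandle.}
\subjclass[2020]{57K12}

\begin{abstract}
This paper gives a short proof of Kauffman's theorem that the affine index polynomial is an invariant of virtual knots and of colored virtual links. One formula, involving only the boundary of the disc in which a move takes place, covers every oriented second and third Reidemeister move. We also classify affine flat biquandles without a computer calculation.
\end{abstract}

\maketitle

\section{Introduction}
This paper reproves the main theorem of L. H. Kauffman's paper \cite{AIP}. He labels the arcs of an oriented virtual knot diagram $K$ by integers, reads off a weight $W(c)$ at each classical crossing $c$, and shows that the {\it affine index polynomial}
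$$P_K(t)=\sum_c \sgn(c)\,(t^{W(c)}-1)$$
is unchanged by virtual isotopy. The polynomial extends invariants of A. Henrich \cite{Henrich} and Z. Cheng \cite{Cheng}. Equivalent invariants were found independently by several authors, among them Cheng and Gao \cite{CG} and Satoh and Taniguchi \cite{ST}.
\bigbreak

The usual proofs follow the weights through the moves one picture at a time. Kauffman quotes a generating set of oriented moves and computes the labels for each of them. Folwaczny and Kauffman \cite{FK} express the weights by linking numbers and check six oriented moves. One can also pass to the flat link obtained by smoothing a crossing, or to intersection numbers on a supporting surface; see \cite{CGX}. The work closest to ours computes the weights from the virtual crossings alone \cite{CFGMX,Multi}, or from cut systems \cite{KK}. In particular, Cheng \cite{Multi} describes a labeling that stays constant through classical crossings. He identifies its weights with the usual ones by the theorem that all weights of a classical diagram vanish, and he proves invariance, in the wider setting of multi-virtual knots, by checking seven moves on Gauss diagrams.
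\bigbreak

We also use labels that stay constant through classical crossings, but only in the disc where the move happens. There they come from a single subtraction: {\it from the label at a point, subtract the number of strands that have the point on their left.} This count is a case of Alexander's numbering of regions \cite{Alexander}. The functions that record left and right also add up the crossing signs, so the whole contribution of the disc can be read from its boundary. This local argument is what we contribute. It uses no generating set of moves, no cases for the orientations of the strands or their connections outside the disc, no second description of the weights by Gauss diagrams or surfaces, and no theorem about classical diagrams. The only topology in it is that a simple arc across a disc has two sides.
\bigbreak

Sections 2 and 3 contain the definitions, and section 4 contains the proof. Section 5 gives examples and recovers the basic properties of the polynomial. Section 6, which is independent of the rest, treats the other theorem of \cite{AIP}, on affine flat biquandles.

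\section{Virtual Knots and Their Moves}
A {\it virtual link diagram} \cite{VKT} is a generic immersion of finitely many oriented circles in the plane, with each double point marked as {\it virtual} or {\it classical}. At a classical crossing one of the two branches is chosen to be over the other. The sign $\sgn(c)$ is $+1$ if the under-branch runs from the right of the over-branch to its left, and $-1$ otherwise. A knot diagram has one circle.
\bigbreak

{\it Virtual isotopy} is generated by planar isotopy, detour moves and Reidemeister moves. A detour move redraws a piece of the diagram that passes through no classical crossing, and marks all crossings on the new piece as virtual. A Reidemeister move takes place in a disc free of virtual crossings. Move I adds or removes a curl.

Moves II and III have a common form. Call the part of a diagram in a disc a {\it stack} if it consists of simple strands $S_1,\dots,S_n$ running from boundary to boundary, all its crossings are classical, and $S_i$ passes over $S_j$ wherever they meet, for $i<j$. With the strands numbered from top to bottom, {\it a move II or III replaces a stack by another in which each $S_i$ has the same initial and terminal point.}

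\section{The Polynomial}
An {\it arc} of a diagram runs from one classical crossing to the next, ignoring virtual crossings; a component with no classical crossing is one arc. A {\it Cheng coloring} $\lambda$ labels the arcs by integers according to the following rule. Draw a classical crossing $c$ with both branches pointing upward. The branch entering at the lower left with label $a$ leaves with label $a-1$, and the branch entering at the lower right with label $b$ leaves with label $b+1$. Kauffman's weight is
$$W(c)=\begin{cases}(a-1)-b & \text{if } \sgn(c)=+1,\\ b-(a-1) & \text{if } \sgn(c)=-1,\end{cases}$$
and $P_K(t)$ is the sum displayed in the introduction, taken over the classical crossings.
\bigbreak

We give each branch a label at the crossing point itself, namely the smaller of its two labels. These are $a-1$ and $b$. The coloring rule then says that, along either branch near $c$,
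\begin{equation}\label{rule}
\lambda(x)=\lambda(c)+\begin{cases}1 & \text{if $x$ is strictly to the left of the other branch,}\\ 0 & \text{otherwise.}\end{cases}
\end{equation}
The branch from the lower left is on top exactly when $c$ is positive. So for both signs
\begin{equation}\label{weight}
W(c)=\lambda_{\rm over}(c)-\lambda_{\rm under}(c).
\end{equation}

\section{Proof of Invariance}
We first check that $P_K(t)$ is defined.
\smallbreak

\noindent {\bf Proposition.} A virtual knot diagram has a Cheng coloring, and its weights do not depend on the coloring chosen.
\smallbreak

\noindent {\bf Proof.} Start with any label and travel once around the knot. Each classical crossing raises the label once and lowers it once, so the label returns to its initial value. Changing that value adds a constant to all labels, which does not affect (\ref{weight}). //
\bigbreak

\noindent {\bf Theorem (Kauffman).} The polynomial $P_K(t)$ is an invariant of oriented virtual knots.
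\smallbreak

\noindent {\bf Proof.} We show that each move preserves the labels outside its site and the sum of the terms inside. Planar isotopies and detour moves change neither the classical crossings nor the way arcs join them. Along a curl the labels read $a,\ a\pm1,\ a$. Thus the outgoing label is $a$, as it is without the curl, and both branches have the label $\min(a,a\pm1)$ at the crossing. Its weight is $0$ and its term vanishes.

For moves II and III, consider a stack in which $S_i$ runs from $p_i$ to $q_i$. Take any labels at the $p_i$ and extend them along the strands by the coloring rule. For $x$ in the disc, let $\chi_i(x)$ be $1$ if $x$ is strictly to the left of $S_i$ and $0$ otherwise, and put
$$N=\chi_1+\dots+\chi_n.$$
Along $S_i$, both $\lambda$ and $N$ change only at crossings. Near a crossing with $S_j$, each of them equals $\chi_j$ plus a constant: for $\lambda$ this is (\ref{rule}). Hence there is a constant $h_i$ with
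$$\lambda=N+h_i \quad\text{on all of } S_i.$$
At a crossing $c$ of $S_i$ over $S_j$ the term $N(c)$ cancels in (\ref{weight}), leaving $W(c)=h_i-h_j$. The sign of $c$ is the change in $\chi_i$ as $S_j$ passes through $c$, so the signs of all such crossings add up to $\chi_i(q_j)-\chi_i(p_j)$. The stack therefore contributes
\begin{equation}\label{stack}
\sum_{i<j}\bigl(\chi_i(q_j)-\chi_i(p_j)\bigr)\bigl(t^{\,h_i-h_j}-1\bigr)
\end{equation}
to the polynomial.

On the boundary circle, $\chi_i$ is the indicator of the open clockwise arc from $p_i$ to $q_i$. So the constants $h_i=\lambda(p_i)-N(p_i)$, the outgoing labels $N(q_i)+h_i$ and the sum (\ref{stack}) depend only on the endpoints and the incoming labels. If we keep the incoming labels, they are all the same before and after the move. //
\bigbreak

\noindent {\bf Colored Links.} Only the Proposition used the assumption that there is one component. The proof of the Theorem shows that a move carries a Cheng coloring of any link diagram to a unique coloring agreeing with it outside the site of the move, and that the polynomial is preserved. This gives the extension to colored links stated in \cite{AIP}.

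\section{Examples and Properties}
Nothing in this section is needed for the Theorem. Items (3) and (4) are results of \cite{AIP}.
\begin{enumerate}
\item Take the move III between the positive braids $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$, directed upward, with incoming labels $a,b,c$ from left to right. At the initial points $N=2,1,0$, so $(h_1,h_2,h_3)=(a-2,b-1,c)$. On both sides the weights are $a-b-1$, $a-c-2$ and $b-c-1$.
\smallbreak

\item The virtual trefoil has Gauss code $O_1O_2U_1U_2$ with both crossings positive. Starting from the label $0$, the labels at these four passages are $-1,-2,-2,-1$. By (\ref{weight}), $P_K(t)=t+t^{-1}-2$.
\smallbreak

\item Switching all crossings keeps the coloring and negates all signs and weights, so the mirror image has polynomial $-P_K(t^{-1})$. Reversing the orientation keeps the signs and exchanges left with right, so the negatives of the arc labels color the reverse. A label $m$ at a crossing becomes $-m-1$, and the reverse has polynomial $P_K(t^{-1})$.
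\smallbreak

\item In a classical knot diagram, label each arc by the winding number of the diagram about the region on its right. At a crossing with both branches pointing upward, the east, north, south and west regions have winding numbers $m,m+1,m+1,m+2$. The labeling is thus a Cheng coloring in which both branches have label $m$ at the crossing. All weights vanish, and $P_K(t)=0$.
\end{enumerate}

\section{Affine Flat Biquandles}
The coloring rule is the case $a*b=a+1$, $a\sharp b=a-1$ of the following structure from \cite{AIP}.
\smallbreak

\noindent {\bf Definition.} A {\it flat biquandle} is a set $S$ with operations $*$ and $\sharp$ such that, for all $a,b,c\in S$:
\begin{enumerate}
\item[(i)] Exactly one $x$ satisfies $a\sharp x=x$, $x*a=a$, and exactly one $y$ satisfies $a*y=y$, $y\sharp a=a$.
\item[(ii)] We have $(a\sharp b)*(b*a)=a$ and $(b*a)\sharp(a\sharp b)=b$, and exactly one pair $(x,y)$ satisfies $x=b\sharp y$, $y=a\sharp x$, $b=x*a$, $a=y*b$.
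\item[(iii)] We have
\begin{align*}
(a\sharp b)\sharp c&=(a\sharp(c*b))\sharp(b\sharp c),\\
(c*b)*a&=(c*(a\sharp b))*(b*a),\\
(b\sharp c)*(a\sharp(c*b))&=(b*a)\sharp(c*(a\sharp b)).
\end{align*}
\end{enumerate}

Kauffman finds the affine examples by solving (i) and (ii) and imposing (iii) with a computer. In fact a single coefficient of (iii) is enough. Comparing coefficients in this way is standard for affine solutions of the Yang--Baxter equation; see \cite{ESS}. We state explicitly that the module is faithful, which the comparison of coefficients in \cite{AIP} uses tacitly.
\bigbreak

\noindent {\bf Theorem (Kauffman).} Let $S$ be a faithful module over an integral domain $R$, and let $r,s,p,q\in R$ and $k,l\in S$. The operations
$$a*b=ra+sb+k,\qquad a\sharp b=pa+qb+l$$
form a flat biquandle if and only if, for some unit $\alpha$ of $R$,
$$a*b=\alpha a+k,\qquad a\sharp b=\alpha^{-1}a-\alpha^{-1}k.$$

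\noindent {\bf Proof.} Assume the axioms. Since $b=x*a$ can be solved for $x$ for every $b$, we have $r\neq0$. The identity $(a\sharp b)*(b*a)=a$ gives
$$rp+s^2=1,\qquad r(q+s)=0,\qquad rl+sk+k=0,$$
so $q=-s$. The coefficients of $b$ in the second identity of (iii) give $rs=rsq+sr$. Hence $rs^2=0$, and $s=q=0$. Now $rp=1$ and $l=-pk$, which is the stated form with $\alpha=r$.

Conversely, the stated operations are $a*b=f(a)$ and $a\sharp b=f^{-1}(a)$ for a bijection $f$. The unique solutions in (i) are $x=f^{-1}(a)$ and $y=f(a)$. The two identities in (ii) say that $f$ and $f^{-1}$ are inverse, and the unique pair is $(f^{-1}(b),f^{-1}(a))$. In (iii) both sides equal $f^{-2}(a)$, $f^2(c)$ and $b$ respectively. //
\bigbreak

\noindent {\bf Remark.} Faithfulness cannot simply be dropped. On the $\mathbb Z$-module $\mathbb Z/4$ put $a*b=a\sharp b=a+2b$. Then (i) holds with $x=y=-a$, and (ii) holds with $(x,y)=(b+2a,a+2b)$. In (iii) both sides equal $a+2b+2c$, $c+2a+2b$ and $b+2a+2c$ respectively. So this is an affine flat biquandle whose operations depend on $b$.

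\end{document}
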